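# Orbifold cohomology and weighted δ-vectors without invariant triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stapledon proved that the weighted δ-vector of a simplicial stacky fan lists the orbifold Betti numbers of a toric stack. With a finite group of symmetries, an invariant simplicial refinement need not exist, and the equivariant δ-vector need not be a character. We extend Stapledon's theorem to non-simplicial fans with symmetry, under conditions checked on each cone for its own stabilizer. For cyclic groups of prime-power order our condition is sharp: the equivariant h\*-series of all faces of a lattice polytope are effective if and only if they are all polynomials. For these groups this repairs the effectiveness conjecture, recently disproved by Clarke. For all finite groups we prove a fixed-point criterion of Stapledon whose published proof is incomplete.

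## 1. Introduction

### Setting

Let $N$ be a lattice, and let $\Sigma$ be a rational fan in $N_{\mathbb R}$ with convex, full-dimensional support. We do not assume that $\Sigma$ is simplicial. Let $\psi:|\Sigma|\to\mathbb R$ be linear on each cone and take the value $1$ at a lattice point of each ray. Let a finite group $G$ act linearly on $N$, preserving $\Sigma$ and $\psi$.

For a cone $\sigma$, write $V_\sigma$ for its span, $G_\sigma$ for its stabilizer, and $Y_\sigma$ for the corresponding orbit closure in the toric variety of $\Sigma$. The set $F_\sigma=\sigma\cap\{\psi=1\}$ is a lattice polytope.

The *equivariant weighted δ-vector* is the series of virtual characters
$$\delta^0(g;t)=\det(1-tg\mid N_{\mathbb R})\sum_{v\in|\Sigma|\cap N,\ gv=v}t^{\psi(v)}.$$
Rounding all exponents up gives the equivariant Ehrhart δ-vector $\delta_Q$ of $Q=\{\psi\le1\}$. A series is *effective* if its coefficients are characters of representations.

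Suppose $G$ acts by affine lattice automorphisms on a lattice polytope $P$. Taking for $\Sigma$ the faces of the cone over $P\times\{1\}$ gives the equivariant h\*-series $\delta^0=h^*(P,G)$ of [St11a]. Call $(P,G)$ *hereditarily polynomial* if $h^*(F,G_F)$ is a polynomial for every nonempty face $F$, including $P$. Define *hereditarily effective* in the same way.

### Previous results

The main theorem of [St08] says that, for $\Sigma$ simplicial and $G$ trivial, the coefficient of $t^j$ in $\delta^0$ is $\dim \mathrm H^{2j}_{\rm orb}$ of the associated toric stack. For trivial $G$, decompositions over non-simplicial cones appear in [BM, Ka, KS].

With symmetry, the best results I know are the following.

* Stapledon [St23] identifies $h^*(P,G)$ with the character of an orbifold cohomology ring when $P$ has a $G$-invariant lattice triangulation. There is a Hodge-theoretic interpretation when $P$ supports a $G$-invariant nondegenerate Laurent polynomial [St11b]. Effectiveness also follows if the Ehrhart ring has a linear system of parameters of the appropriate representation type [St23]. Each hypothesis asks for one global invariant object.
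* The effectiveness conjecture [St11a, St23] asserted that $h^*(P,G)$ is effective whenever it is a polynomial. Clarke [Cl] disproved it with $|G|=2$. For $|G|=2$ he also determined when the system of parameters exists.
* Corollary 7.10 of [St11a] asserts effectiveness when every face $F$ of dimension greater than $1$ contains a $G_F$-fixed lattice point. The erratum in [St23] reports that the proof is incomplete and gives neither a proof nor a counterexample. Clarke [Cl] proved the case $|G|=2$.

### New results

We write $\mathrm{IH}$ for intersection cohomology, and we place $\mathrm{IH}^{2i}$ of a toric variety in degree $i$.

**Theorem A.** *Suppose that each nonzero cone $\sigma\in\Sigma$ satisfies at least one of the following conditions.*

* **(a)** *$F_\sigma$ has a $G_\sigma$-invariant lattice triangulation, for example because it is a simplex.*
* **(b)** *$F_\sigma$ contains a $G_\sigma$-fixed lattice point.*
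* **(c)** *Some $G_\sigma$-invariant Laurent polynomial is nondegenerate with respect to $F_\sigma$.*
* **(d)** *$G_\sigma$ acts on $F_\sigma$ through a cyclic group of prime-power order, and $(F_\sigma,G_\sigma)$ is hereditarily polynomial.*

*Then there are finite-dimensional $\mathbb Q$-graded $G_\sigma$-modules $K_\sigma$ such that $\delta^0$ is the graded character of*
$$\mathcal H=\bigoplus_{[\sigma]\in\Sigma/G}\operatorname{Ind}_{G_\sigma}^G\big(K_\sigma\otimes \mathrm{IH}(Y_\sigma)\big).$$
*Hence the coefficient of $t^i$ in $\delta_Q$ is the character of $\bigoplus_{i-1<j\le i}\mathcal H^j$.*

*The isomorphism class of $K_\sigma$ depends only on $(\sigma,N\cap V_\sigma,\psi|_\sigma,G_\sigma)$. If $\sigma$ is simplicial, $K_\sigma$ is the permutation module on $\operatorname{Box}(\sigma)$, graded by $\psi$.*

Here $\operatorname{Box}(\sigma)$ is the set of lattice points $\sum q_iu_i$ with $0<q_i<1$, where the $u_i$ are the vertices of $F_\sigma$. For simplicial $\Sigma$, the module $\mathcal H$ is therefore orbifold cohomology with its decomposition into twisted sectors [BCS, Prop. 4.7]. So Theorem A contains the theorem of [St08].

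Different cones may satisfy different conditions, and the choices need not be compatible. The modules $K_\sigma$ are constructed geometrically in every case. In case (d) they come from limit mixed Hodge structures.

**Theorem B.** *Let a finite group $G$ act on a lattice polytope $P$. Consider the following conditions.*

1. *$(P,G)$ is hereditarily effective.*
2. *$(P,G)$ is hereditarily polynomial.*
3. *(Index condition.) Let $g\in G$, let $F$ be a nonempty face with $gF=F$, and let $k\geq 1$ be minimal such that the affine span of $kF^g$ contains a lattice point. Then every $k$-th root of unity has multiplicity at least $\dim F^g+1$ as an eigenvalue of $g$ on the span of $F\times\{1\}$.*

*If $G$ is cyclic of prime-power order, all three are equivalent. For every finite $G$, conditions 2 and 3 are equivalent, and they imply $|h_i^*(g)|\le h_i^*(1)$ for all $i$ and $g$.*

So for cyclic groups of prime-power order, the hypothesis of Theorem A is necessary and sufficient for its conclusion to hold both for $\Sigma$ and for the fan of faces of each cone.

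**Corollary C.** *The series $h^*(P,G)$ is effective in each of the following cases.*

1. *$G$ is any finite group, and every face $F$ with $\dim F>1$ contains a $G_F$-fixed lattice point.*
2. *$G$ is cyclic, and $P^g$ is a lattice polytope for every $g\in G$.*
3. *$G$ is cyclic of prime-power order, $P$ is simplicial, and $h^*(P,G)$ is a polynomial.*

Part 1 is [St11a, Cor. 7.10] in full. Section 8 gives a polytope covered by Theorem A but by none of the earlier criteria above. I do not know whether conditions 1 and 2 of Theorem B are equivalent for every finite group.

The formalism of Section 2 and the subdivision argument follow [Ka, KS, St12, St25]. The main new step is in Sections 4–6. Under the index condition, all invariant hypersurfaces may be degenerate, but a general one is nondegenerate *along the fixed locus*. This suffices to compute traces on a suitable limit Hodge structure.

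## 2. Local series

Normalize the intersection complex $\mathrm{IC}$ to be $\mathbb Q$ in degree $0$ on the smooth locus. We use the following facts about toric varieties [Fi, DL, BBFK, dCMM].

**(T1)** The cohomology sheaves of $\mathrm{IC}$ are constant along orbits, vanish in odd degrees, and have Hodge type $(i,i)$ in degree $2i$. The stalk along an orbit is $\mathrm{IH}$ of the transversal affine toric variety. If the orbit has codimension $c>0$, the stalk vanishes in cohomological degrees $\ge c$.

**(T2)** If the fan has convex, full-dimensional support, then $\mathrm{IH}^{\rm odd}=0$ and $\mathrm{IH}^{2i}$ has type $(i,i)$.

**(T3)** If a proper toric morphism $\pi$ is induced by a surjection of lattices, then $R\pi_*\mathrm{IC}$ is a direct sum of even shifts of intersection complexes of orbit closures, with constant coefficients.

A *cell* consists of a lattice $L$, a degree map $\psi:L\to\mathbb Z$, and a full-dimensional cone $\sigma\subset L_{\mathbb R}$ generated by finitely many lattice points of degree $1$. Its faces $\tau$, and the cones $\tau$ over the polytopes in a lattice subdivision of $F_\sigma$, are cells with lattice $L_\tau=L\cap V_\tau$.

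A *periodic set* is a finite union $S$ of cosets of $L$ in $L_{\mathbb Q}$. For a finite-order automorphism $g$ of the cell preserving $S$, put
$$E^S_\sigma(g)=\sum_{v\in\sigma\cap S,\ gv=v}t^{\psi(v)},\qquad \varphi^S_\sigma(g)=\det(1-tg\mid V_\sigma)\,E^S_\sigma(g).$$
Thus $\varphi^L_\sigma$ is the equivariant h\*-series of $F_\sigma$. A cone $\sigma\in\Sigma$ is a cell for $L=\{v\in N\cap V_\sigma:\psi(v)\in\mathbb Z\}$, and $N\cap V_\sigma$ is a periodic set.

Fix $g$, and work in the incidence algebra of the poset of $g$-stable cones. Sums over cones in trace formulas always run over $g$-stable cones. For $\tau\le\sigma$ put
$$\kappa_{\tau\sigma}=\det(t-g\mid V_\sigma/V_\tau),\qquad \varepsilon_{\tau\sigma}=\det(-g\mid V_\sigma/V_\tau)=\pm1.$$
The operations
$$\bar x_{\tau\sigma}(t)=t^{\dim\sigma-\dim\tau}x_{\tau\sigma}(1/t),\qquad \hat x_{\tau\sigma}=\varepsilon_{\tau\sigma}x_{\tau\sigma}$$
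are commuting ring involutions, and $\bar\kappa_{\tau\sigma}=\hat\kappa_{\tau\sigma}=\det(1-tg\mid V_\sigma/V_\tau)$.

Let $a_{\tau\sigma}$ be the graded trace of $g$ on $\mathrm{IH}$ of the affine toric variety of the cone $\sigma/\tau\subset V_\sigma/V_\tau$. Define $b_{\tau\sigma}$ in the same way from the dual cone. Both equal $1$ if $\tau=\sigma$, and otherwise have degree less than $(\dim\sigma-\dim\tau)/2$.

On a torus with character space $E$, the alternating Hodge-graded trace of $g$ on compactly supported cohomology is $\det(t-g\mid E)$. Summing over orbits and using Poincaré duality gives
$$\bar a=a\kappa,\qquad \bar b=\kappa b.$$
These identities and the degree bounds determine $a$ and $b$, which therefore do not depend on the lattice. They also give $\kappa\bar\kappa=1$, and then $\overline{a\hat b}=a\kappa\bar\kappa\hat b=a\hat b$. The degree bounds force $a\hat b=1$.

Define the *local series* $\ell^S_\sigma$ by the equivalent formulas
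$$\ell^S_\sigma=\sum_{\tau\le\sigma}\varphi^S_\tau\,\hat b_{\tau\sigma},\qquad \varphi^S_\sigma=\sum_{\tau\le\sigma}\ell^S_\tau\,a_{\tau\sigma}.\tag{1}$$
For a face $\tau$, the superscript $S$ means $S\cap V_\tau$.

**Lemma 1.** *Let $\Sigma$ be a $g$-stable fan of cells with convex, full-dimensional support in $V$. Let $S\subset V$ be $g$-stable and meet each $V_\sigma$ in a periodic set. Then*
$$\det(1-tg\mid V)\sum_{v\in|\Sigma|\cap S,\ gv=v}t^{\psi(v)}=\sum_\tau\ell^S_\tau(g)\operatorname{tr}\big(g\mid \mathrm{IH}(Y_\tau)\big).$$

*Proof.* Define $\varphi^\circ_\eta$ like $\varphi^S_\eta$, using the relative interior of $\eta$. A fixed point lies in the relative interior of a $g$-stable cone. So, as row vectors, $\varphi=\varphi^\circ\bar\kappa$, and hence $\varphi^\circ=\varphi\kappa=\ell\bar a$. The left side equals
$$\sum_\eta\varphi^\circ_\eta\det(1-tg\mid V/V_\eta)=\sum_\tau\ell_\tau\sum_{\eta\ge\tau}\bar a_{\tau\eta}\det(1-tg\mid V/V_\eta).$$
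By (T1), the alternating Hodge-graded trace on $\mathrm{IH}_c(Y_\tau)$ is $\sum_{\eta\ge\tau}a_{\tau\eta}\det(t-g\mid V/V_\eta)$. The fan of $Y_\tau$ has convex, full-dimensional support. By Poincaré duality and (T2), the inner sum above is the graded trace on $\mathrm{IH}(Y_\tau)$. ∎

Let a finite group $H$ act on a cell $\sigma$. Call $(\sigma,H)$ *good* if, for every subgroup $H'\le H$ and every $H'$-stable periodic set $S$, the series $\ell^S_\sigma$ is the character of a finite-dimensional graded $H'$-module. The zero cone is good, and goodness passes to subgroups. We will show that all the pairs $(\sigma,G_\sigma)$ in Theorem A are good.

## 3. Simplices, pyramids and subdivisions

**Lemma 2.** *If $\sigma$ is simplicial, with degree-one generators $u_i$, then $\ell^S_\sigma$ is the graded permutation character of $S\cap\{\sum q_iu_i:0<q_i<1\}$. In particular, $\sigma$ is good.*

*Proof.* Each point of $\sigma\cap S$ is uniquely the sum of an element of $\sum\mathbb Z_{\ge0}u_i$ and a point of $S$ in the open box of a face. The $g$-fixed elements of $\sum\mathbb Z_{\ge0}u_i$ have generating series $1/\det(1-tg)$. So $\varphi^S_\sigma$ is the sum of the box series of the stable faces. Simplicial toric varieties are rational homology manifolds, so all $a_{\tau\sigma}$ equal $1$. Now apply (1). ∎

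**Lemma 3.** *Let $\eta=\tau+\mathbb R_{\ge0}u$ be a cell, where $\tau$ is an $H$-stable face and $u\notin V_\tau$ is an $H$-fixed lattice point of degree $1$. Put $S_\beta=\{v\in V_\tau:v+\beta u\in S\}$. Then*
$$\ell^S_\eta=\sum_{0<\beta<1}t^\beta\,\ell_\tau^{S_\beta}.$$
*In particular, if $(\tau,H)$ is good, so is $(\eta,H)$.*

*Proof.* The sets $S_\beta$ are periodic, and only finitely many with $0\le\beta<1$ are nonempty. The faces of $\eta$ are the cones $\rho\le\tau$ and $\rho'=\rho+\mathbb R_{\ge0}u$. Summing the geometric series in the direction of $u$ gives
$$\varphi^S_\rho=\varphi^{S_0}_\rho,\qquad \varphi^S_{\rho'}=\sum_{0\le\beta<1}t^\beta\varphi_\rho^{S_\beta}.$$
For $\mu\le\rho$ we have $a_{\mu'\rho'}=a_{\mu\rho}$. Also $a_{\mu\rho'}=a_{\mu\rho}$, since a factor $\mathbb A^1$ does not change $\mathrm{IH}$. Hence the values $\ell^S_\rho=\ell^{S_0}_\rho$ and $\ell^S_{\rho'}=\sum_{0<\beta<1}t^\beta\ell^{S_\beta}_\rho$ solve the triangular system (1). ∎

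**Lemma 4.** *Let $\Sigma'$ be an $H$-invariant subdivision of $\sigma$ into cells. If $(\eta,H_\eta)$ is good for all $\eta\in\Sigma'$, then $(\sigma,H)$ is good.*

*Proof.* After replacing $H$ by a subgroup, let $S$ be $H$-stable. For $\eta\in\Sigma'$, let $\pi_\eta$ be the natural map from its orbit closure to the affine toric variety of $\sigma$. By (T3), applied to the map onto its image,
$$R\pi_{\eta*}\mathrm{IC}\cong\bigoplus_{\rho\le\sigma}B_{\eta\rho}\otimes\mathrm{IC}_{Y_\rho},$$
with multiplicity spaces $B_{\eta\rho}$ in even cohomological degrees. We halve these degrees. The spaces $B_{\eta\rho}$ can be read off canonically from the perverse cohomology sheaves, so $H_\eta\cap H_\rho$ acts on them. The perverse filtration is canonical, so the decomposition computes graded traces on stalks.

Let $\tau\le\sigma$ be $g$-stable. The stalk of $R\pi_{\eta*}\mathrm{IC}$ at the distinguished point of the orbit of $\tau$ is zero unless $\eta\subset\tau$. In that case it is $\mathrm{IH}$ of the orbit closure of $\eta$ for the fan $\Sigma'|_\tau$ in $V_\tau$. Lemma 1 for this fan gives
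$$\varphi^S_\tau=\sum_{\rho\le\tau}\Big(\sum_\eta\ell^S_\eta\operatorname{tr}(g\mid B_{\eta\rho})\Big)a_{\rho\tau}.$$
Comparing with (1) gives $\ell^S_\sigma=\sum_\eta\ell^S_\eta\operatorname{tr}(g\mid B_{\eta\sigma})$. If $K^S_\eta$ has character $\ell^S_\eta$, this is the character of
$$\bigoplus_{[\eta]\in\Sigma'/H}\operatorname{Ind}_{H_\eta}^H(K^S_\eta\otimes B_{\eta\sigma}).\qquad∎$$

## 4. Nondegeneracy along fixed loci

In Sections 4–6, a finite group $H$ acts on a nonzero cell $(\sigma,L)$. The index condition for $g\in H$ reads as follows.

> **(I$_g$)** If $\tau\neq0$ is a $g$-stable face and $\psi(L_\tau^g)=k\mathbb Z$, then every $k$-th root of unity has multiplicity at least $\dim V_\tau^g$ as an eigenvalue of $g$ on $V_\tau$.

**Lemma 5** (compare [St11a, §7]). *If $\varphi^L_\tau(g)$ is a polynomial for all $g$-stable faces $\tau$, then* (I$_g$) *holds.*

*Proof.* The series $E^L_\tau(g)$ has a pole of order $\dim V^g_\tau$ at $t=1$. It is a function of $t^k$, so it has a pole of the same order at each $k$-th root of unity. The factor $\det(1-tg\mid V_\tau)$ must cancel these poles. ∎

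Let $X_0=\operatorname{Proj}\mathbb C[\sigma\cap L]$, and let $W$ be the degree-one part of $\mathbb C[\sigma\cap L]$. For $f=\sum c_ux^u\in W$, put
$$\theta_f=\sum c_u\,u\otimes x^u,$$
a section of $L\otimes\mathcal O(1)$. Say that $f$ is *nondegenerate at* $x\in X_0$ if $\theta_f(x)\ne0$. Equivalently, either $f(x)\neq0$, or the restriction of $f$ to the torus orbit of $x$ has nonzero differential at $x$. This is an open condition on $(x,f)$. The usual nondegeneracy, as in (c), means nondegeneracy at every point.

**Lemma 6.** *If* (I$_g$) *holds, then a general $f\in W^g$ is nondegenerate at every point of $X_0^g$.*

*Proof.* A fixed point lies in the orbit of a $g$-stable face $\tau\ne0$. It is represented by a homomorphism $y:L_\tau\to\mathbb C^*$, unique up to $y\mapsto\lambda^\psi y$, that satisfies
$$y(gv)=\zeta^{\psi(v)}y(v)$$
for some $\zeta$. Taking $v\in L^g_\tau$ shows that $\zeta^k=1$. Put $c=\dim V^g_\tau$. For given $\zeta$, the solutions $y$, if any, form a coset of $\operatorname{Hom}(L_\tau/(g-1)L_\tau,\mathbb C^*)$. They therefore give a set of fixed points of dimension $c-1$.

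Let $m$ be the order of $g$, and let $u\in F_\tau\cap L$. For $f=\sum_{j=0}^{m-1}x^{g^ju}$ we have
$$\theta_f(y)=y(u)\sum_{j=0}^{m-1}\zeta^jg^ju.$$
This is $m\,y(u)$ times the projection of $u$ to the $\zeta^{-1}$-eigenspace. Such points $u$ span $V_\tau$. By (I$_g$), the linear map $f\mapsto\theta_f(y)$ on $W^g$ therefore has rank at least $c$.

So the pairs $([y],f)$ with $\theta_f(y)=0$ form a variety of dimension at most $(c-1)+\dim W^g-c$. It cannot dominate $W^g$. There are finitely many pairs $(\tau,\zeta)$, so the lemma follows. ∎

## 5. A trace formula for degenerate hypersurfaces

To treat periodic sets, fix an $H$-stable lattice $L'\supset L$ of finite index with $\psi(L')=\mathbb Z$. Put
$$A=\operatorname{Hom}(L'/L,\mathbb C^*),\qquad \Gamma=A\rtimes H,\qquad X=\operatorname{Proj}\mathbb C[\sigma\cap L'],\qquad \nu=\dim X.$$
The group $\Gamma$ acts on $X$ and on $\mathcal L=\mathcal O_X(1)$, through $g\cdot x^v=x^{gv}$ and $\alpha\cdot x^v=\alpha(v)x^v$.

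We keep the same space $W$, on which $A$ acts trivially. The section $\theta_f$ pulls back along $X\to X_0$, and for $\gamma=\alpha g$ this map sends $X^\gamma$ into $X_0^g$. So the conclusion of Lemma 6 also holds along $X^\gamma$.

Let $E_\tau(\gamma)$ be the graded trace of $\gamma$ on $\mathbb C[\tau\cap L']$. Define $\varphi_\tau(\gamma)$ and $\ell_\tau(\gamma)$ from it as before, using $g$ in the determinants and in $b$. By linearity,
$$\ell_\sigma\big((\alpha g)^{-1}\big)=\sum_{w\in(L'/L)^g}\alpha(w)^{-1}\,\ell^{\,w+L}_\sigma(g).\tag{2}$$

For a complex $M$ of mixed Hodge structures with an action of $\gamma$, write
$$\chi(\gamma;M)=\sum_{i,p}(-1)^i\operatorname{tr}\big(\gamma\mid\operatorname{gr}_F^p\mathrm H^i(M)\big)\,t^p.$$
We extend this linearly to complex linear combinations of automorphisms. Let $U_f=\{f\ne0\}\subset X$.

**Proposition 7.** *Let $\gamma=\alpha g$. Suppose that $f\in W^g$ has nonzero coefficients at all vertices of $F_\sigma$ and is nondegenerate at every point of $X^\gamma$. Then*
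$$t\,\chi\big(\gamma;\mathrm{IH}_c(U_f)\big)=\bar b_{0\sigma}-\varepsilon_{0\sigma}\,\ell_\sigma(\gamma^{-1}).$$

For everywhere nondegenerate $f$, formulas of this kind are due to [DK, BB, St11b, St12].

*Proof.* Let $\tau\neq0$ be a $g$-stable face, with orbit $O_\tau\subset X$ of dimension $\dim\tau-1$. Choose a $\gamma$-equivariant projective toric resolution $Z\to\overline{O_\tau}$. Let $B$ be its toric boundary and $D$ the divisor of $f$ on $Z$.

The open set $Z^\circ=\{\theta_f\ne0\}\subset Z$ contains $Z^\gamma$ and $O_\tau\cap U_f$. On it, $B+D$ is reduced with simple normal crossings. Choose an equivariant log resolution $Z'\to Z$ that is an isomorphism over $Z^\circ$, and let $\Delta$ be the complement of $O_\tau\cap U_f$ in $Z'$. Deligne's description of the Hodge filtration gives
$$\chi\big(\gamma;\mathrm H(O_\tau\cap U_f)\big)=\sum_{p,q}(-t)^p(-1)^q\operatorname{tr}\big(\gamma\mid \mathrm H^q(Z',\Omega^p(\log\Delta))\big).$$

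On $Z^\circ$ there is an equivariant residue sequence
$$0\to\Omega^1(\log B)\to\Omega^1(\log\Delta)\to\mathcal O_D\to0.$$
The bundle $\Omega^1(\log B)$ is trivial, with fibre the complexification of $\ker(\psi|V_\tau)$. Since $f$ is invariant, $[\mathcal O_D]=1-[\mathcal L^{-1}]$ equivariantly. Hence $[\Omega^1(\log\Delta)]=[V_\tau\otimes\mathcal O]-[\mathcal L^{-1}]$ on $Z^\circ$.

The holomorphic Lefschetz theorem [AS] computes the alternating trace on the cohomology of a bundle from its equivariant class on the fixed locus and from the normal bundle of that locus. The varieties $Z$ and $Z'$ have the same fixed locus and the same normal bundle. Applying the theorem on both gives
$$\chi\big(\gamma;\mathrm H(O_\tau\cap U_f)\big)=\det(1-tg\mid V_\tau)\sum_{j\ge0}q_\gamma(-j)\,t^j,$$
where $q_\gamma(j)$ is the alternating trace of $\gamma$ on $\mathrm H^*(Z,\mathcal L^j)$.

By the same theorem, $q_\gamma$ is a quasi-polynomial on $\mathbb Z$. By Demazure vanishing, $\sum_{j\ge0}q_\gamma(j)t^j=E_\tau(\gamma)$. It follows that $\sum_{j\ge0}q_\gamma(-j)t^{-j}=1-E_\tau(\gamma)$ as rational functions. Apply this to $\gamma^{-1}$ and use Poincaré duality:
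$$t\,\chi\big(\gamma;\mathrm H_c(O_\tau\cap U_f)\big)=\kappa_{0\tau}\big(1-E_\tau(\gamma^{-1})\big)=\kappa_{0\tau}-\varepsilon_{0\tau}\varphi_\tau(\gamma^{-1}).$$
The right side vanishes for $\tau=0$.

Along $O_\tau$, the cohomology sheaves of $\mathrm{IC}_X$ are constant, and $\gamma$ has graded trace $b_{\tau\sigma}$ on their spaces of sections. Here $\alpha$ acts trivially because it acts through the connected torus. Orbits that are not stable contribute zero. Multiplying by $b_{\tau\sigma}$ and summing over $\tau$ gives the result, by $\kappa b=\bar b$ and (1). ∎

Now let $f$ be everywhere nondegenerate, with zero locus $D_f\subset X$. Then $\mathrm{IC}_X|_{D_f}=\mathrm{IC}_{D_f}$. Put
$$C=\ker\big(c_1(\mathcal L)\mid \mathrm{IH}(X)\big),\qquad \Pi_f=\operatorname{coker}\big(\mathrm{IH}^{\nu-1}(X)\to \mathrm{IH}^{\nu-1}(D_f)\big).$$
By the weak and hard Lefschetz theorems, the restriction $\mathrm{IH}(X)\to\mathrm{IH}(D_f)$ has kernel $C$ and cokernel $\Pi_f$. So
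$$\mathrm{IH}^i_c(U_f)=C^i\ \ (i\ne\nu),\qquad 0\to\Pi_f\to \mathrm{IH}^\nu_c(U_f)\to C^\nu\to0.\tag{3}$$
The space $C$ is Poincaré dual to $\mathrm{IH}(X)/c_1(\mathcal L)\mathrm{IH}(X)$, which is $\mathrm{IH}$ of the affine cone over $X$. Hence $t\chi(\gamma;C)=\bar b_{0\sigma}$.

Since $\varepsilon_{0\sigma}=(-1)^{\nu+1}\det g$, Proposition 7 can be restated, for every $f$ satisfying its hypotheses, as
$$\chi\big(\gamma;\mathrm{IH}_c(U_f)\big)=\chi(\gamma;C)+(-1)^\nu\det(g)\,t^{-1}\ell_\sigma(\gamma^{-1}).\tag{4}$$
If $f$ is $H$-invariant and everywhere nondegenerate, then (3) and (4) show that the graded $\Gamma$-module $\Pi=\operatorname{gr}_F\Pi_f$ satisfies
$$\operatorname{tr}(\gamma\mid\Pi)=\det(g)\,t^{-1}\ell_\sigma(\gamma^{-1}).\tag{5}$$
We next construct a module satisfying (5) without assuming that such an $f$ exists.

## 6. The limit Hodge structure

We use Saito's mixed Hodge modules [Sa], in particular the following two facts.

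**(M1) Nearby cycles.** The unshifted nearby-cycle functor $\Psi_h$ is triangulated and commutes with isomorphisms, open restriction and proper push-forward. The semisimple part of its monodromy is an automorphism of finite order. There is a natural monodromy-invariant map $M|_{h=0}\to\Psi_hM$. For an admissible variation of mixed Hodge structure and a coordinate $z$, the stalk of $\Psi_z$ at a general point of $\{z=0\}$ is the limit mixed Hodge structure. Its spaces $\operatorname{gr}_F^p$ have the same dimensions as those of a general fibre, and the same characters under any finite group of automorphisms of the variation over the base.

**(M2) Localization** [CMSS]. Let a finite cyclic group $\langle\gamma\rangle$ act on a projective variety $X$, and let $M$ be an equivariant complex of mixed Hodge modules. Then $\chi(\gamma;\mathrm H(X,M))$ depends only on the restriction of $M$ to an invariant Zariski-open neighbourhood of $X^\gamma$. Indeed, it is the degree of the Atiyah–Singer class of $M$, which lies in the homology of $X^\gamma$ and commutes with open restriction.

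**Proposition 8.** *Let $H$ be cyclic, and let $\mathcal C$ be a chain of subgroups of $H$. Assume* (I$_g$) *whenever $\langle g\rangle\in\mathcal C$. Then there is a finite-dimensional graded $\Gamma$-module $\Pi$ satisfying (5) for all $\gamma=\alpha g$ with $\langle g\rangle\in\mathcal C$.*

*Proof.* **Step 1: construction.** The fixed spaces in $W$ of the members of $\mathcal C$ are nested and $H$-stable. Choose linear coordinates $z_1,\dots,z_r$ on $W$ that are $H$-eigenvectors, so that each of these fixed spaces is one of the subspaces
$$W_s=\{z_{s+1}=\dots=z_r=0\}.$$

Let $m=|H|$, so that each $z_s^m$ is $\Gamma$-invariant. Let $\Psi_s$ be the nearby-cycle functor of $z_s^m$, from $W_s$ to $W_{s-1}$ or from $X\times W_s$ to $X\times W_{s-1}$. It preserves $\Gamma$-equivariance. Let $T_s$ be the semisimple part of its monodromy. On iterated nearby cycles, the $T_s$ commute with each other and with $\Gamma$.

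Let $e_s\in\mathbb C[T_s]$ be the projector onto the eigenspaces with eigenvalue in the arc
$$\{\exp(2\pi i\vartheta):0\le\vartheta<1/m\}.$$
The map $\lambda\mapsto\lambda^m$ sends this arc bijectively onto the unit circle.

The spaces $\Pi_f$ form a $\Gamma$-equivariant variation $\boldsymbol\Pi$ on the dense open set of nondegenerate $f\in W$. Extend it by zero, and define
$$\Pi=e_1\cdots e_r\,\operatorname{gr}_F\big(\Psi_1\cdots\Psi_r\boldsymbol\Pi\big).$$
Near a general point of $W_{s-1}$, the complex $\Psi_sM$ depends only on the restriction of $M$ to a dense open subset of $W_s$. Inductively, each stage of the construction is therefore generically a variation placed in degree $0$. Since $W_0$ is a point, $\Pi$ is an actual graded $\Gamma$-module.

**Step 2: limits over a fixed base.** For a complex $M$ on $W_s$, write $\chi_s(\,\cdot\,;M)$ for $\chi$ of a general stalk. Let $\xi$ be a linear combination of elements of a finite group acting on $M$ over the identity of $W_s$. Then
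$$\chi_{s-1}(\xi e_s;\Psi_sM)=\chi_s(\xi;M).\tag{6}$$
Indeed, the nearby fibre of $z_s^m$ has $m$ sheets. So $\Psi_sM$ consists of $m$ copies of $\Psi_{z_s}M$, permuted cyclically by the monodromy, whose $m$-th power is the monodromy of $\Psi_{z_s}M$. The $\lambda$-eigenspace of $T_s$ is thus one copy of the generalized $\lambda^m$-eigenspace of $\Psi_{z_s}M$. Hence $e_s$ selects each of these exactly once, and (6) follows from (M1).

**Step 3: the universal family.** Let $j$ be the inclusion of $\{(x,f):f(x)\neq0\}$ in $X\times W$. Put
$$M=j_!j^*(\mathrm{IC}_X\boxtimes\mathbb Q_W),$$
and let $\pi$ be the projection to $W$. Since $j$ is affine, $M$ is a shift of a mixed Hodge module. The stalk of $R\pi_*M$ at $f$ is $\mathrm{IH}_c(U_f)$.

Over the nondegenerate locus, (3) holds as a statement about $\Gamma$-equivariant variations, with $C$ constant. The iterated nearby cycles of $C$ are $C\otimes\mathbb Q[(\mathbb Z/m)^r]$. The projector $e_1\cdots e_r$ selects the monodromy invariants, which are $C$ with its original $\Gamma$-action. Therefore
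$$\chi\big(\gamma e_1\cdots e_r;\Psi_1\cdots\Psi_rR\pi_*M\big)=\chi(\gamma;C)+(-1)^\nu\operatorname{tr}(\gamma\mid\Pi).\tag{7}$$

Now let $\gamma=\alpha g$ with $\langle g\rangle\in\mathcal C$, and write $W^g=W_s$. Put
$$M'=\Psi_{s+1}\cdots\Psi_rM,\qquad e=e_{s+1}\cdots e_r.$$
Since $\gamma$ acts trivially on $W_s$, we may apply (6) $s$ times. Since $\pi$ is proper, the left side of (7) then equals
$$\chi\big(\gamma e;\mathrm H(X,M'|_{X\times\{f\}})\big)\tag{8}$$
for general $f\in W^g$.

**Step 4: localization.** Let $\Omega\subset X\times W$ be the open set where $\theta_f(x)\ne0$. Near each point of $\Omega$, after an analytic change of coordinates over $W$, the complex $M$ is pulled back from the first factor.

This is clear if $f(x)\ne0$. Otherwise, write $X$ locally as the product of the orbit of $x$ and a transversal slice. The differential of $f$ along the orbit is nonzero, so the universal section can replace one of the coordinates on the orbit. This gives the required product structure.

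Consequently, on $\Omega\cap(X\times W_s)$, the complex underlying $M'$ is locally
$$M|_{X\times W_s}\otimes\mathbb Q[(\mathbb Z/m)^{r-s}].$$
On that open set, every $T_i^m$ is the identity, and the natural map $M|_{X\times W_s}\to M'$ is an isomorphism onto the monodromy invariants. Both statements can be checked on the underlying complexes of sheaves.

Using rational idempotents in the $T_i$, decompose $M'=M_1\oplus M_2\oplus M_3$. Here $M_1$ is the part on which all $T_i$ are the identity, and $M_1\oplus M_2$ is the part on which all $T_i^m$ are the identity. By Lemma 6, $\Omega$ contains $X^\gamma\times\{f\}$. The three contributions to (8) are as follows.

* On $M_1$, the projector $e$ is the identity. Near $X^\gamma\times\{f\}$, the complex $M_1$ is equivariantly isomorphic to $M|_{X\times W_s}$. By (M2), it contributes $\chi(\gamma;\mathrm{IH}_c(U_f))$.
* On $M_2$, the projector $e$ is zero, because $1$ is the only $m$-th root of unity in the arc.
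* The complex $M_3$ vanishes near $X^\gamma\times\{f\}$. The operator $\gamma e$ is a linear combination of finite-order automorphisms covering $\gamma$. By (M2), each of them contributes zero.

So the left side of (7) equals $\chi(\gamma;\mathrm{IH}_c(U_f))$. A general $f\in W^g$ has nonzero vertex coefficients, so it satisfies the hypotheses of Proposition 7. Comparing (7) with (4) proves (5). ∎

**Proposition 9.**

1. *If some $H$-invariant $f\in W$ is nondegenerate, then $(\sigma,H)$ is good.*
2. *If $H$ is cyclic of prime-power order and* (I$_g$) *holds for all $g\in H$, then $(\sigma,H)$ is good.*
3. *If* (I$_g$) *holds and $S$ is a $g$-stable periodic set, then some finite-dimensional graded $\langle g\rangle$-module has graded dimension $\ell^S_\sigma(1)$ and graded trace $\ell^S_\sigma(g)$ at $g$.*

*Proof.* The hypotheses of parts 1 and 2 pass to subgroups, so we may assume that $S$ is $H$-stable. In part 3, put $H=\langle g\rangle$.

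First suppose that $\psi(S)\subset\mathbb Z$, and let $L'$ be generated by $L$ and $S$. We choose a module $\Pi$ satisfying (5) at the required elements.

* In part 1, take $\operatorname{gr}_F\Pi_f$.
* In part 2, the subgroups of $H$ form a chain. Apply Proposition 8 to this chain.
* In part 3, apply Proposition 8 to the chain $\{1,H\}$. The condition (I$_1$) always holds.

Let $\Pi^S$ be the sum of the $A$-isotypic components of $\Pi$ for the characters $\alpha\mapsto\alpha(w)^{-1}$ with $w\in S/L$. It is $H$-stable. By (2), (5) and orthogonality of characters, $g$ has graded trace $\det(g)t^{-1}\ell^S_\sigma(g)$ on $\Pi^S$. Twisting by $\det$ and raising degrees by one gives the required module.

In general, $\ell^S_\sigma$ is additive in $S$. We may therefore split $S$ according to $\psi\bmod\mathbb Z$ and assume that $\psi(S)\subset-\beta+\mathbb Z$ with $0<\beta<1$.

Form the pyramid $\eta=\sigma+\mathbb R_{\ge0}u$ with lattice $L\oplus\mathbb Zu$, where $u$ is fixed by $H$ and has degree $1$. It inherits the hypotheses: $f+x^u$ is nondegenerate if $f$ is, and faces containing $u$ have $k=1$. The periodic set $S'=S+(\beta+\mathbb Z)u$ has integral degrees, and $\ell^{S'}_\eta=t^\beta\ell^S_\sigma$ by Lemma 3. So the first case applies. ∎

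## 7. Proofs of the main results

*Proof of Theorem A.* We show by induction on $\dim\sigma$ that every pair $(\sigma,G_\sigma)$ is good.

In case (a), use Lemmas 2 and 4. In case (c), use Proposition 9(1). In case (d), replace $G_\sigma$ by its image in $GL(V_\sigma)$, and use Lemma 5 and Proposition 9(2).

In case (b), let $u$ be the fixed lattice point. The star subdivision of $\sigma$ at $u$ is $G_\sigma$-invariant. Its cones are $\tau$ and $\tau+\mathbb R_{\ge0}u$, where $\tau$ runs over the faces not containing $u$. Both cones have stabilizer $G_\sigma\cap G_\tau$ in $G_\sigma$. The first is good by induction, and the second is then good by Lemma 3. Lemma 4 shows that $\sigma$ is good.

Let $K_\sigma$ be the resulting module with character $\ell_\sigma^{N\cap V_\sigma}$. By Lemma 1 and the formula for induced characters, $\mathcal H$ has graded character $\delta^0$. Rounding up exponents gives the statement about $\delta_Q$. The last two assertions follow from (1) and Lemma 2. ∎

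*Proof of Theorem B.* Condition 1 implies condition 2, because the value at the identity is a polynomial and a representation of dimension zero is zero. Condition 2 implies condition 3 by Lemma 5.

Assume condition 3, and let $\sigma$ be the cone over $P\times\{1\}$. By Proposition 9(3), $\ell^L_\tau(g)$ is a polynomial for every $g$-stable face $\tau$. So (1) gives condition 2.

Moreover, each term of
$$h^*(g)=\sum_{g\tau=\tau}\ell^L_\tau(g)\,a_{\tau\sigma}(g)$$
is the graded trace of $g$ on a module of graded dimension $\ell^L_\tau(1)a_{\tau\sigma}(1)$. These graded dimensions have nonnegative coefficients for all faces $\tau$, and their sum over all faces is $h^*(1)$. This gives $|h_i^*(g)|\le h_i^*(1)$.

Finally, let $G$ be cyclic of prime-power order, and assume condition 2. For each face $F$, every nonzero face of the cone over $F$ satisfies (d) for the group $G_F$. Theorem A then gives condition 1. ∎

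*Proof of Corollary C.* In part 1, faces of dimension at most one satisfy (a), and the others satisfy (b).

In part 2, write $G_F=\langle g\rangle$. Then $F^g$ is a nonempty face of the lattice polytope $P^g$. It contains a lattice point, so (b) holds.

In part 3, the proper faces are simplices, whose series are polynomials by Lemma 2. So $(P,G)$ is hereditarily polynomial, and Theorem B applies. ∎

## 8. An example beyond the earlier criteria

The following example refines the lattice of a circuit polytope of the type studied in [St23]. Let $\Lambda$ be generated by $p_1,\dots,p_6,q_1,\dots,q_6$, all of degree $1$, with the single relation $\sum p_i=\sum q_i$. Put
$$w=\tfrac12\sum p_i,\qquad L=\Lambda+\mathbb Zw.$$
Let $P$ be the convex hull of the twelve generators. It is a simplicial $10$-dimensional polytope. Let $G=\mathbb Z/2$ exchange $p_i$ and $q_i$, and let $\omega$ be its sign character. Then $L_{\mathbb C}$ has character $6+5\omega$.

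The Ehrhart ring of $P$ is $R'\oplus x^wR'$, where
$$R'=\mathbb C[x_1,\dots,x_6,y_1,\dots,y_6]\big/\big(\textstyle\prod x_i-\prod y_i\big).$$
The element $x^w$ is invariant of degree $3$. Hence
$$h^*(P,G)=(1+t^3)\frac{1-\omega t^6}{1-\omega t}=1+\omega t+t^2+(1+\omega)(t^3+t^4+t^5)+t^6+\omega t^7+t^8.$$
So $P$ satisfies (d), its proper faces satisfy (a), and Theorem A gives a geometric realization of this series.

The only lattice points of $P$ are its vertices, and none is fixed. The vertices form a circuit whose two triangulations are exchanged by $G$, so there is no invariant lattice triangulation.

All invariant linear forms vanish on the six-dimensional subvariety $\{y_i=-x_i\text{ for all }i\}$ of the affine cone. Five anti-invariant forms cannot cut this subvariety down to the origin. So no linear system of parameters has character $6+5\omega$. In particular there is no invariant nondegenerate polynomial $f$, since the components of $\theta_f$ would form such a system.
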